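\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cp}{\mathtt{Cap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp hitting estimates for Minkowski sums of random sets}
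\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take independent random subsets of $\Z^d$, each with hitting probabilities described by a Newtonian capacity. We find the order of the probability that their Minkowski sum hits a finite set, at every distance larger than twice its diameter, and for all exponents outside one borderline case. In that case we show that the assumptions do not determine the order. This extends a theorem of Bai, Chen and Peres, which treats distant targets and summands of total dimension less than $d$. We also obtain matching bounds for sums of any number of supercritical fractal percolations of arbitrary sizes, and prove the conjecture of the same authors that the critical sum is governed by logarithmic capacity.
\end{abstract}

\section{Introduction}
For many random subsets of $\Z^d$, the chance of meeting a distant set depends on its shape only through a capacity. Given a positive even function $K$ on $\Z^d$ and a finite set $A\subset\Z^d$, put
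\[
\cp(A;K):=\Big(\min_{\mu}\sum_{x,y\in A}\mu(x)\mu(y)K(x-y)\Big)^{-1},\qquad \cp(\emptyset;K):=0,
\]
where $\mu$ ranges over probability measures on $A$. We write $|z|$ for the Euclidean norm, $\jb z:=|z|\vee1$, and $\cp_\alpha$ for the Newtonian capacity, whose kernel is $\jb z^{-\alpha}$.

\begin{definition}\label{def:type}
Let $0<\alpha<d$ and $\beta\ge\alpha$. A random set $\cR\subset\Z^d$ has type $(\alpha,\beta)$ if
\begin{equation}\label{eq:type}
\PP(\cR\cap(x+A)\ne\emptyset)\asymp|x|^{-\beta}\cp_\alpha(A)
\end{equation}
for all finite $A\subset\Z^d$ and all $x\in\Z^d$ such that
\begin{equation}\label{eq:admissible}
0\in A,\qquad x\ne0,\qquad |x|\ge2\diam(A).
\end{equation}
\end{definition}

Here $f\lesssim g$ stands for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Constants may depend on $d$, on the number of random sets, on their exponents and on the constants in \eqref{eq:type}. They never depend on the target or on the scales. The condition $\beta\ge\alpha$ is forced by \eqref{eq:type}, since the cubes
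\[
\Delta_m:=[-2^{m-1},2^{m-1})^d\cap\Z^d,\qquad m\ge0,
\]
satisfy $\cp_\alpha(\Delta_m)\asymp2^{\alpha m}$.

The range of a simple random walk in $d\ge3$ has type $(d-2,d-2)$, see Lawler and Limic \cite[Proposition 6.5.1]{LL}. The range of a critical branching simple random walk with finite positive offspring variance in $d\ge5$ has type $(d-4,d-2)$, by Zhu \cite[Theorem 1.3]{Zhu} and Asselah, Schapira and Sousi \cite{ASS}. See Schapira \cite{Sch} for the comparison of this range with critical percolation clusters in high dimension.

Let $\cR_1,\dots,\cR_k$ be independent, with $\cR_i$ of type $(\alpha_i,\beta_i)$. We study
\[
H(x,A):=\PP\big((\cR_1+\dots+\cR_k)\cap(x+A)\ne\emptyset\big),
\]
where $B\pm B':=\{b\pm b':b\in B,\,b'\in B'\}$. Set
\[
a_i:=d-\alpha_i,\qquad \delta_i:=\beta_i-\alpha_i,\qquad \gamma:=d-\sum_{i=1}^ka_i,\qquad \sigma:=\sum_{i:\,\delta_i=0}a_i .
\]
Informally, $\cR_i$ has dimension $a_i$ and reaches distance $r$ with probability about $r^{-\delta_i}$.

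Asselah, Okada, Schapira and Sousi \cite{AOSS} estimated $H(x,A)$ for $k<d/2$ simple random walks. For general random sets, Bai, Chen and Peres \cite[Theorem 1.1, Remark 1.3]{BCP} proved that
\begin{equation}\label{eq:BCP}
H(x,A)\asymp|x|^{(k-1)d-\beta_1-\dots-\beta_k}\cp_\gamma(A),
\end{equation}
provided that $\gamma>0$, that every $\beta_i<d$, and that
\begin{equation}\label{eq:BCPrange}
|x|\ge2\diam(A)+\max_i\big(\diam(A)^{d-\alpha_i}\log(\diam(A)+1)\big)^{1/(d-\beta_i)}.
\end{equation}
Ishak \cite{Ish} recently gave another proof of \eqref{eq:BCP} for sums of simple and branching random walks, again for $\gamma>0$ and for $|x|$ larger than a power of $\diam(A)$.

We remove all three restrictions. The answer involves a family of capacities, indexed by the scales that the summands reach. For a vector $\bn=(n_1,\dots,n_k)$ of nonnegative integers with maximum $n$, define
\begin{equation}\label{eq:kernel}
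\begin{aligned}
w_\bn(h)&:=2^{d(n-h)-\sum_ia_i(n_i-h)_+},\qquad 0\le h\le n,\\
K_\bn(z)&:=1+\sum_{h=0}^{n-1}w_\bn(h)\one_{\{|z|<2^h\}},\qquad \cp_\bn(A):=\cp(A;K_\bn).
\end{aligned}
\end{equation}
Let $\cN_n$ be the set of vectors $\bn$ with maximum $n$ such that $n_i=n$ whenever $\delta_i=0$. With $\delta\cdot\bn:=\sum_i\delta_in_i$, put
\[
\Phi_n(A):=\sum_{\bn\in\cN_n}2^{-\delta\cdot\bn}\,\cp_\bn(A).
\]

\begin{theorem}\label{thm:general}
Let $d,k\ge1$, and let $\cR_1,\dots,\cR_k$ be independent random sets of arbitrary types $(\alpha_i,\beta_i)$ with $\sigma\ne d$. For all $x,A$ satisfying \eqref{eq:admissible},
\[
H(x,A)\asymp\Phi_n(A),\qquad n=\lceil\log_2|x|\rceil .
\]
The lower bound also holds when $\sigma=d$.
\end{theorem}

No formula in terms of the types can cover the excluded case.

\begin{theorem}\label{thm:border}
Fix any exponents with $\sigma=d$. There are independent random sets of these types for which $H(x,\{0\})=1$ for every $x$. There are also independent random sets of the same types for which $H(x,\{0\})\lesssim(\log|x|)^{-1/2}$ for $|x|\ge2$.
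\end{theorem}

Theorem \ref{thm:general} gives the exact range of validity of \eqref{eq:BCP}.

\begin{corollary}\label{cor:range}
Assume that $\gamma>0$ and that $b_i:=d-\beta_i>0$ for all $i$. Under \eqref{eq:admissible}, with $D:=\diam(A)\vee1$,
\[
1\lesssim\frac{H(x,A)}{|x|^{b_1+\dots+b_k-d}\,\cp_\gamma(A)}\lesssim\max_{i}\prod_{l\ne i}\Big(1\vee\frac{D^{a_l}}{|x|^{b_l}}\Big).
\]
When $A$ is one of the cubes $\Delta_m$, the ratio is comparable to the right-hand side.
\end{corollary}

\begin{remark}
Let $k\ge2$ and $\theta:=\max_ia_i/b_i$. Then \eqref{eq:BCP} holds for $|x|\ge2D^\theta$, and it fails for cubes when $|x|/D^\theta\to0$. So the logarithm in \eqref{eq:BCPrange} can be deleted, and the power is optimal. If all $\delta_i$ vanish, then \eqref{eq:BCP} holds in the whole range \eqref{eq:admissible} without any Markov property. For the sums in \cite{Ish}, the optimal power is $\theta=2$.
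\end{remark}

When $\gamma\le0$, new behaviour appears even for a single point.

\begin{corollary}\label{cor:brw}
Let $5\le d\le4k$, and let every $\cR_i$ have type $(d-4,d-2)$, as critical branching random walks do. For $|x|\ge2$,
\[
\PP(x\in\cR_1+\dots+\cR_k)\asymp
\begin{cases}
|x|^{-d/2}(\log|x|)^{-1},& d\equiv0\pmod4,\\
|x|^{-(d+1)/2},& d\text{ odd},\\
|x|^{-(d+2)/2}\log|x|,& d\equiv2\pmod4.
\end{cases}
\]
\end{corollary}

In the last case about $\log|x|$ terms of $\Phi_n$ contribute equally. Hence the sum defining $\Phi_n$ cannot be replaced by its largest term.

As in \cite{BCP}, the proofs go through a comparison with fractal percolation.

\begin{definition}\label{def:FP}
Let $p\in(0,1)$ and $Z_0:=[-\frac12,\frac12)^d$. Given $Z_m$, a union of half-open cubes of side $2^{-m}$, bisect these cubes in every coordinate, retain each piece independently with probability $p$, and let $Z_{m+1}$ be the union of the retained pieces. The discrete and continuous fractal percolations are
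\[
Q(p;m):=2^mZ_m\cap\Z^d\subset\Delta_m,\qquad Q(p):=\bigcap_{m\ge0}\overline{Z_m}.
\]
\end{definition}

The capacities in \eqref{eq:kernel} come from the following estimate. Percolations with different subscripts are always independent.

\begin{theorem}\label{thm:FP}
Let $\alpha_1,\dots,\alpha_k\in(0,d)$ and $p_i:=2^{-\alpha_i}$. For every $\bn$ with maximum $n$ and every $A\subset\Delta_n$,
\[
\PP\big((Q_1(p_1;n_1)+\dots+Q_k(p_k;n_k))\cap A\ne\emptyset\big)\asymp\cp_\bn(A).
\]
The upper bound holds for every finite $A\subset\Z^d$.
\end{theorem}

\begin{remark}
Let $\kappa_g(t)$ be $1\vee t^{-g}$, $1+\log_+(1/t)$ or $1$, according as $g>0$, $g=0$ or $g<0$. For $k=2$ and $m\le n$, summing geometric series gives
\[
K_{(n,m)}(z)\asymp\Big(\frac{2^n}{|z|\vee2^m}\Big)^{\alpha_1}\kappa_\gamma\big(2^{-m}\jb z\big),\qquad z\in\Delta_n-\Delta_n .
\]
The case $k=2$, $\gamma>0$ is the subject of \cite[Theorem 1.5]{BCP}, whose two bounds differ by the factor $(1\vee2^{-m}\diam(A))^{a_2}$. Theorem \ref{thm:FP} closes this gap. For $\gamma=0$, that is $2^dp_1p_2=1$, it confirms the relation with logarithmic capacity conjectured in \cite[Section 3.4]{BCP}.
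\end{remark}

The critical case is simplest in the continuum. For compact $\Lambda\subset\mathbb R^d$, let $\cp_{\log}(\Lambda)^{-1}$ be the infimum of $\iint\kappa_0(|y-y'|)\,\mu(dy)\mu(dy')$ over probability measures $\mu$ on $\Lambda$.

\begin{corollary}\label{cor:log}
Let $p_1,\dots,p_k\in(2^{-d},1)$ satisfy $2^{(k-1)d}p_1\cdots p_k=1$. For every closed $\Lambda\subset[-\frac12,\frac12]^d$,
\[
\PP\big((Q_1(p_1)+\dots+Q_k(p_k))\cap\Lambda\ne\emptyset\big)\asymp\cp_{\log}(\Lambda).
\]
\end{corollary}

The case $k=1$ of Theorem \ref{thm:FP} is due to Peres \cite{Per} and rests on a theorem of Lyons \cite{Lyo}. The idea of replacing independent sets by fractal percolations one at a time also comes from \cite{Per}; it was applied to sums, together with a decomposition into dyadic shells, in \cite{BCP}. Whether sums of fractal percolations on the line contain intervals was studied by Dekking and Simon \cite{DS} and by Rams and Simon \cite{RS}. Capacity estimates for several Markov processes go back to Fitzsimmons and Salisbury \cite{FS}, whose method is used in \cite{BCP}. Here we iterate a maximal inequality instead, in the spirit of Cairoli's inequality and of Khoshnevisan and Shi \cite{KS}.

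Section \ref{sec:FP} proves Theorem \ref{thm:FP}:
\begin{itemize}
\item Section \ref{sec:tree} collects facts about trees and capacities.
\item Section \ref{sec:lower} gives the lower bound by a second moment computation.
\item Section \ref{sec:max} proves a maximal inequality on a product of trees.
\item Section \ref{sec:upper} deduces the upper bound.
\end{itemize}
Corollary \ref{cor:log} is proved in Section \ref{sec:log}. Section \ref{sec:sausage} contains the main new step, Proposition \ref{prop:sausage}. It combines the dyadic shells of a random set without loss, although nothing is assumed about their joint law. Theorem \ref{thm:general}, its corollaries and Theorem \ref{thm:border} follow in Sections \ref{sec:general}--\ref{sec:border}.

\section{Proof of Theorem \ref{thm:FP}}\label{sec:FP}
Throughout this section $Q_i:=Q_i(p_i;n_i)$, and the indices are ordered so that $n_1=n$.

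\subsection{Trees and capacities}\label{sec:tree}
Let $\Gamma_m$ be the tree of discrete cubes obtained from $\Delta_m$ by repeated bisection. Its root is $\Delta_m$ and its leaves are the points of $\Delta_m$. Then $Q(p;m)$ is the set of leaves joined to the root in Bernoulli percolation on $\Gamma_m$ with parameter $p$. Let $2^{h(x,y)}$ be the side of the smallest cube of $\Gamma_m$ containing $x$ and $y$. For $x,y\in\Delta_m$,
\begin{equation}\label{eq:twopoint}
\PP(x,y\in Q(p;m))=p^{m+h(x,y)},\qquad |x-y|_\infty<2^{h(x,y)} .
\end{equation}
We use the theorem of Lyons \cite{Lyo} (see also \cite{BPP}) in the following form.

\begin{theorem}[Lyons]\label{thm:lyons}
For every nonempty $B\subset\Delta_m$,
\[
\PP(Q(p;m)\cap B\ne\emptyset)\le2\Big(\min_\mu\sum_{x,y\in B}\mu(x)\mu(y)p^{h(x,y)-m}\Big)^{-1},
\]
where $\mu$ ranges over probability measures on $B$.
\end{theorem}

For a probability measure $\mu$ on $\Z^d$, write $M_\mu(r):=\sum_{|x-y|<r}\mu(x)\mu(y)$. Its energy for the kernel $K_\bn$ is
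\[
\cE_\bn(\mu):=1+\sum_{h=0}^{n-1}w_\bn(h)M_\mu(2^h).
\]
Whenever a parameter $\lambda\ge1$ appears in a statement, constants may depend on it.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] Each $\cp(\cdot\,;K)$ is monotone, subadditive, and invariant under translations and under $A\mapsto-A$.
\item[(ii)] If $|n_i-n_i'|\le1$ for all $i$, then $K_\bn\asymp K_{\bn'}$.
\item[(iii)] Let $J\subset\{1,\dots,k\}$ be nonempty and $g:=d-\sum_{i\in J}a_i$. If $n_i=n$ for $i\in J$ and $n_i=0$ otherwise, then $K_\bn(z)\asymp\kappa_g(2^{-n}\jb z)$. If moreover $g>0$ and $\diam(A)\le\lambda2^n$, then $\cp_\bn(A)\asymp2^{-gn}\cp_g(A)$.
\item[(iv)] $M_\mu(\lambda r)\lesssim M_\mu(r)$ for all $\mu$ and all $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), only subadditivity needs an argument. If $A,B$ are disjoint and nonempty, a probability measure $\mu$ on $A\cup B$ has energy at least
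\[
\frac{\mu(A)^2}{\cp(A;K)}+\frac{\mu(B)^2}{\cp(B;K)}\ge\frac1{\cp(A;K)+\cp(B;K)}.
\]
In (ii), the weights are comparable term by term. One of the kernels may have an extra term, which is at most $2^d$, and both kernels are at least $1$. In (iii), $w_\bn(h)=2^{g(n-h)}$, and we sum over $h$.

For (iv), tile $\mathbb R^d$ by half-open cubes of diameter $r/2$. Each tile is within distance $\lambda r$ of boundedly many tiles. Since $2\mu(u)\mu(v)\le\mu(u)^2+\mu(v)^2$, we get $M_\mu(\lambda r)\lesssim\sum_u\mu(u)^2\le M_\mu(r)$, where $u$ runs over the tiles.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:FP}}\label{sec:lower}
We follow the second moment argument of \cite{BCP}, keeping track of every scale. The set $S$ below is needed in Section \ref{sec:border}.

\begin{lemma}\label{lem:lower}
Let $S\subset\prod_i\Delta_{n_i}$, $N:=2^{d(n_2+\dots+n_k)}$ and $c>0$. Suppose that every $y\in A$ has at least $cN$ representations $y=x_1+\dots+x_k$ with $\bx=(x_1,\dots,x_k)\in S$. Then
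\[
\PP\Big(\exists\,\bx\in S\cap\prod_iQ_i:\ x_1+\dots+x_k\in A\Big)\gtrsim c^2\,\cp_\bn(A).
\]
\end{lemma}
\begin{proof}
Let $u_h$ be the uniform probability measure on $\{z\in\Z^d:|z|_\infty<2^h\}$. By \eqref{eq:twopoint},
\[
p_i^{-2n_i}\,\PP(x,x'\in Q_i)\lesssim2^{dn_i}g_i(x-x'),\qquad g_i:=\sum_{h=0}^{n_i}2^{-a_i(n_i-h)}u_h .
\]
If $h=\max_ih_i$, then $u_{h_1}*\dots*u_{h_k}(z)\le2^{-dh}\one_{\{|z|<k\sqrt d\,2^h\}}$. Since $a_i>0$, the sum of $\prod_i2^{-a_i(n_i-h_i)}$ over all choices of $h_i\le h\wedge n_i$ is $\lesssim\prod_i2^{-a_i(n_i-h)_+}$. Hence
\begin{equation}\label{eq:conv}
2^{dn}\,g_1*\dots*g_k(z)\lesssim\sum_{h=0}^nw_\bn(h)\one_{\{|z|<k\sqrt d\,2^h\}}.
\end{equation}

For a probability measure $\mu$ on $A$, set
\[
X:=\frac1N\sum_{\bx\in S}\mu(x_1+\dots+x_k)\prod_ip_i^{-n_i}\one_{\{x_i\in Q_i\}}.
\]
Then $\EE[X]\ge c$. To bound $\EE[X^2]$, let the second tuple range over all of $(\Z^d)^k$, and note that each $y$ has at most $N$ representations in $S$. This gives
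\[
\EE[X^2]\lesssim\frac{2^{d(n_1+\dots+n_k)}}{N}\sum_{y,y'}\mu(y)\mu(y')\,g_1*\dots*g_k(y-y').
\]
The prefactor is $2^{dn}$. By \eqref{eq:conv} and Lemma \ref{lem:basic}(iv), $\EE[X^2]\lesssim\cE_\bn(\mu)$. Now use $\PP(X>0)\ge\EE[X]^2/\EE[X^2]$ and optimize over $\mu$.
\end{proof}

\subsection{A maximal inequality on a product of trees}\label{sec:max}
For a cube $v\in\Gamma_{n_i}$ of side $2^h$, let $\pi_i(v):=p_i^{n_i-h}$. For $f\ge0$ on $\prod_i\Gamma_{n_i}$, define
\[
If(\bx):=\sum_{v_1\ni x_1,\dots,v_k\ni x_k}f(\bv),\qquad \|f\|^2:=\sum_{\bv}f(\bv)^2\prod_i\pi_i(v_i).
\]
A maximum over the empty set is taken to be $0$.

\begin{lemma}\label{lem:max}
For every $f\ge0$,
\[
\EE\Big[\max_{\bx\in Q_1\times\dots\times Q_k}If(\bx)^2\Big]\le\|f\|^2\prod_{i=1}^k\frac{32}{1-p_i}.
\]
\end{lemma}
For $k=1$ this is the strong capacitary inequality on a tree, and we prove it by Maz'ya's truncation argument. See \cite{ARSW} for potential theory in this setting.
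\begin{proof}
Let $k=1$ and drop the subscript. Fix $t>0$. If $\mu$ is a probability measure on $\{If\ge t\}$, then by Cauchy--Schwarz
\[
t^2\le\Big(\sum_vf(v)\mu(v)\Big)^2\le\|f\|^2\sum_v\frac{\mu(v)^2}{\pi(v)}\le\frac{\|f\|^2}{1-p}\sum_{x,y}\mu(x)\mu(y)p^{h(x,y)-n}.
\]
So Theorem \ref{thm:lyons} yields
\begin{equation}\label{eq:weak}
\PP\Big(\max_QIf\ge t\Big)\le\frac{2\|f\|^2}{(1-p)t^2}.
\end{equation}
Let $F(v):=\sum_{u\supseteq v}f(u)$. For $j\in\Z$, let $f_j(v)$ be the length of
\[
(F(v)-f(v),F(v)]\cap(2^j,2^{j+1}].
\]
Then $\sum_jf_j=f$, so $\sum_j\|f_j\|^2\le\|f\|^2$. Also, $If(x)\ge2^{j+1}$ implies $If_j(x)=2^j$. Applying \eqref{eq:weak} to each $f_j$,
\[
\EE\Big[\max_Q(If)^2\Big]\le\sum_j4^{j+2}\,\PP\Big(\max_QIf\ge2^{j+1}\Big)\le\frac{32}{1-p}\|f\|^2 .
\]

For $k\ge2$, set
\[
\tilde f(v_1):=\max_{(x_2,\dots,x_k)\in Q_2\times\dots\times Q_k}\ \sum_{v_2\ni x_2,\dots,v_k\ni x_k}f(v_1,\dots,v_k).
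\]
This function is independent of $Q_1$, and $If(\bx)\le\sum_{v_1\ni x_1}\tilde f(v_1)$ on $\prod_iQ_i$. Apply the case $k=1$ to $\tilde f$ conditionally on $Q_2,\dots,Q_k$, and bound each $\EE[\tilde f(v_1)^2]$ by induction.
\end{proof}

\subsection{Upper bound of Theorem \ref{thm:FP}}\label{sec:upper}
We apply Lemma \ref{lem:max} to a function carried by tuples of cubes of a common scale. The count of such tuples is adapted from \cite[Section 2.4]{BCP}.

\begin{lemma}\label{lem:upper}
For every nonempty finite $A\subset\Z^d$,
\[
\PP((Q_1+\dots+Q_k)\cap A\ne\emptyset)\lesssim\cp_\bn(A).
\]
\end{lemma}
\begin{proof}
Let $\mu$ minimize $\cE_\bn$ on $A$, and put $\cE:=\cE_\bn(\mu)=\cp_\bn(A)^{-1}$. Mixing $\mu$ with a small point mass at $y\in A$ cannot lower the energy. Therefore
\begin{equation}\label{eq:potential}
\sum_{y'}\mu(y')K_\bn(y-y')\ge\cE\qquad\text{for all }y\in A.
\end{equation}
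For $0\le h\le n$, say that $\bv$ has level $h$ if each $v_i$ has side $2^{h\wedge n_i}$. Since $n_1=n$, a tuple has at most one level. For $\bv$ of level $h$, let $U(\bv)$ be the set of lattice points at distance less than $2^h$ from $v_1+\dots+v_k$. Define
\[
f(\bv):=\begin{cases}
w_\bn(h)\,\mu(U(\bv)),&\bv\text{ has level }h<n,\\
1,&\bv=(\Delta_{n_1},\dots,\Delta_{n_k}),\\
0,&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:potential}, $If(\bx)\ge\cE$ whenever $x_1+\dots+x_k\in A$. By Lemma \ref{lem:max} and Markov's inequality, it suffices to prove $\|f\|^2\lesssim\cE$.

Fix $h<n$. At level $h$ there are $2^{d\sum_{i\ge2}(n_i-h)_+}$ choices of $(v_2,\dots,v_k)$. Given these and a point $y$, only boundedly many $v_1$ satisfy $y\in U(\bv)$. Moreover $\diam(U(\bv))<(k\sqrt d+2)2^h$. Expanding the square and using Lemma \ref{lem:basic}(iv), we obtain
\[
\sum_{\bv\text{ of level }h}\mu(U(\bv))^2\lesssim2^{d\sum_{i\ge2}(n_i-h)_+}M_\mu(2^h).
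\]
At level $h$ we have $\prod_i\pi_i(v_i)=2^{-\sum_i\alpha_i(n_i-h)_+}$, and
\[
2^{-\sum_i\alpha_i(n_i-h)_+}\cdot2^{d\sum_{i\ge2}(n_i-h)_+}=w_\bn(h)^{-1}.
\]
Hence $\|f\|^2\lesssim1+\sum_{h<n}w_\bn(h)M_\mu(2^h)=\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
The upper bound is Lemma \ref{lem:upper}. For the lower bound, let $y\in\Delta_n$. For $i\ge2$, choose each coordinate of $x_i$ with absolute value less than $2^{n_i-1}/k$, nonnegative if that coordinate of $y$ is nonnegative, and nonpositive otherwise. There are at least $(2k)^{-d}2^{dn_i}$ such $x_i$, and all choices give $y-x_2-\dots-x_k\in\Delta_n$. So Lemma \ref{lem:lower} applies with $S=\prod_i\Delta_{n_i}$ and $c=(2k)^{-dk}$.
\end{proof}

\section{Applications}

\subsection{Logarithmic capacity, proof of Corollary \ref{cor:log}}\label{sec:log}
\begin{proof}[Proof of Corollary \ref{cor:log}]
Assume $\Lambda\ne\emptyset$. Let $n\ge1$ and $\bn=(n,\dots,n)$. Since $\gamma=0$, Lemma \ref{lem:basic}(iii) gives $K_\bn(z)\asymp\kappa_0(2^{-n}\jb z)$. Let $A_n$ be the set of lattice points within sup-distance $k$ of $2^n\Lambda$. Let $G$ be the event in the corollary, and $G_n$ the event that $\sum_iQ_i(p_i;n)$ hits $A_n$.

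Every point of $2^nQ_i(p_i)$ is within sup-distance $1$ of $Q_i(p_i;n)$, so $G\subset G_n$. If infinitely many $G_n$ occur, then a subsequential limit of the rescaled summands shows that $G$ occurs. Thus $\PP(G_n)\to\PP(G)$.

Choose a measurable map $z:\Lambda\to A_n\cap\Delta_n$ with $|z(y)-2^ny|_\infty\le1$. Then $2^n|y-y'|\lesssim\jb{z(y)-z(y')}$, so $K_\bn(z(y)-z(y'))\lesssim\kappa_0(|y-y'|)$. Pushing measures forward by $z$ and using Theorem \ref{thm:FP}, we get
\[
\PP(G_n)\gtrsim\cp_\bn(A_n\cap\Delta_n)\gtrsim\cp_{\log}(\Lambda).
\]

For the converse, suppose $\PP(G)>0$. By Theorem \ref{thm:FP} there are probability measures $\mu_n$ on $2^{-n}A_n$ with
\[
\iint\kappa_0(|y-y'|\vee\varepsilon)\,\mu_n(dy)\mu_n(dy')\lesssim\PP(G)^{-1}\qquad\text{for all }\varepsilon\ge2^{-n}.
\]
A subsequential weak limit is carried by $\Lambda$ and satisfies the same bound for every $\varepsilon>0$. Letting $\varepsilon\downarrow0$ gives $\cp_{\log}(\Lambda)\gtrsim\PP(G)$.
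\end{proof}

\subsection{Volume of sausages}\label{sec:sausage}
For a random set $X$ and a finite set $B$,
\begin{equation}\label{eq:average}
\EE[\#(B+X)]=\sum_{z\in\Z^d}\PP(X\cap(z-B)\ne\emptyset).
\end{equation}
We compare general random sets with fractal percolation through this quantity.

\begin{lemma}\label{lem:volume}
If $\bn$ has maximum $n$ and $\diam(B)\le\lambda2^n$, then
\[
\EE\Big[\#\Big(B+\sum_iQ_i(p_i;n_i)\Big)\Big]\asymp2^{dn}\cp_\bn(B).
\]
\end{lemma}
\begin{proof}
The sum in \eqref{eq:average} has $\lesssim2^{dn}$ nonzero terms, and each is $\lesssim\cp_\bn(B)$ by Theorem \ref{thm:FP}. By subadditivity, some $B'\subset B$ of diameter at most $2^{n-1}$ has $\cp_\bn(B')\gtrsim\cp_\bn(B)$. At least $2^{d(n-1)}$ points $z$ satisfy $z-B'\subset\Delta_n$, and each contributes $\gtrsim\cp_\bn(B')$.
\end{proof}

For the rest of this subsection, $\cR$ has type $(\alpha,\beta)$. Put $a:=d-\alpha$, $\delta:=\beta-\alpha$, $p:=2^{-\alpha}$, and
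\[
V_m(B):=\EE[\#(B+Q(p;m))].
\]
For $k=1$, Theorem \ref{thm:FP} and Lemmas \ref{lem:volume} and \ref{lem:basic}(iii) give
\begin{align}
\PP(Q(p;m)\cap B\ne\emptyset)&\asymp2^{-\alpha m}\cp_\alpha(B)&&\text{if }B\subset\Delta_m,\label{eq:onehit}\\
V_m(B)&\asymp2^{am}\cp_\alpha(B)&&\text{if }\diam(B)\le\lambda2^m.\label{eq:onevol}
\end{align}
Define the shells $\Psi_0:=\{0\}$ and $\Psi_m:=\Delta_m\setminus\Delta_{m-1}$ for $m\ge1$. Write $\cR^m:=\cR\cap\Psi_m$ and $\cR^{\le m}:=\cR\cap\Delta_m$. For $r\ge1$ we have
\begin{equation}\label{eq:shell}
\PP(\cR\cap B\ne\emptyset)\asymp r^{-\beta}\cp_\alpha(B)\qquad\text{if }B\subset\{z:r/\lambda\le|z|\le\lambda r\}.
\end{equation}
Indeed, both sides are monotone and subadditive in $B$, and $B$ splits into boundedly many sets of diameter at most $r/(2\lambda)$, to which \eqref{eq:type} applies. In particular \eqref{eq:shell} holds for $B\subset\Psi_m$ and $r=2^m$ when $m\ge1$, and its upper bound is trivial for $m=0$. Conversely, these estimates on shells imply \eqref{eq:type}, because under \eqref{eq:admissible} the set $x+A$ only meets shells with $m\ge1$ and $2^m\asymp|x|$.

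\begin{proposition}\label{prop:sausage}
For every $n\ge1$ and every finite $B\subset\Z^d$,
\[
\EE[\#(B+\cR^{\le n})]\asymp
\begin{cases}
V_n(B),&\delta=0,\\[2pt]
\sum_{m=0}^n2^{-\delta m}V_m(B),&\delta>0.
\end{cases}
\]
\end{proposition}

A union bound over shells gives the sum as an upper bound, and a single shell gives its largest term as a lower bound. These can differ by a factor of order $n$. The proposition says that the lower bound is the right one when $\delta=0$, and the upper bound is the right one when $\delta>0$.

Let $\cD_m$ be the family of cubes $2^mz+\{0,\dots,2^m-1\}^d$, $z\in\Z^d$. For $v\in\cD_m$ put $v^*:=v+\Delta_m$. Then $\#v^*\le2^d\#v$, and $u\subset v$ implies $u^*\subset v^*$. Each point lies in at most $2^d$ of the sets $v^*$ with $v\in\cD_m$, so
\begin{equation}\label{eq:local}
\#(B+S)\asymp\sum_{v\in\cD_m}\#((B\cap v)+S)\qquad\text{for }S\subset\Delta_m.
\end{equation}
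We first show that the contribution of one shell is not concentrated on a rare event.

\begin{lemma}\label{lem:robust}
There is a constant $\eta>0$ such that, for every $m\ge1$, every finite $B$ and every event $F$ with $\PP(F)\le\eta2^{-\delta m}$,
\[
\EE\big[\#(B+\cR^m)\one_{F^c}\big]\gtrsim2^{-\delta m}V_m(B).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:local}, we may assume that $B$ is a nonempty subset of one cube of $\cD_m$. Put $V:=2^{am}\cp_\alpha(B)$, so that $V\asymp V_m(B)$. Let $Y:=Q(p;m)\cap\Psi_m$. We claim that, for some constant $c>0$,
\begin{equation}\label{eq:typical}
\PP(\#(B+Y)\ge cV)\ge c.
\end{equation}
By \eqref{eq:twopoint}, $\PP(x,y\in Y)\lesssim2^{-\alpha m}\jb{x-y}^{-\alpha}$. Hence $\EE[(\#Y)^2]\lesssim2^{2am}$, while $\EE[\#Y]\ge2^{am}/2$. By Paley--Zygmund, $\PP(\#Y\ge2^{am}/4)\ge c_1$ for a constant $c_1>0$. Let $\mu$ be a minimizing measure for $\cp_\alpha(B)$, and $\varphi:=\mu*\one_Y$. This function is supported on $B+Y$, its sum is $\#Y$, and
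\[
\EE\Big[\sum_z\varphi(z)^2\Big]=\sum_{y,y'}\mu(y)\mu(y')\sum_z\PP(z-y,z-y'\in Y)\lesssim\frac{2^{am}}{\cp_\alpha(B)}.
\]
By Markov's inequality, $\sum\varphi^2\le C2^{am}/\cp_\alpha(B)$ with probability at least $1-c_1/2$. Since $(\sum\varphi)^2\le\#(B+Y)\sum\varphi^2$, the claim \eqref{eq:typical} follows.

We transfer this to $\cR$ by means of a random target. By \eqref{eq:onehit} and \eqref{eq:shell}, every $T\subset\Z^d$ satisfies
\[
\PP(\cR^m\cap T\ne\emptyset)\asymp2^{-\delta m}\,\PP(Y\cap T\ne\emptyset).
\]
Take $T=\Pi-B$, where $\Pi$ is independent of $\cR$ and $Y$ and contains each site independently with probability $1-e^{-1/V}$. A fixed finite set $S$ meets $\Pi-B$ with probability $1-e^{-\#(B+S)/V}$. Averaging over $\Pi$, we get
\[
\EE\big[1-e^{-\#(B+\cR^m)/V}\big]\asymp2^{-\delta m}\,\EE\big[1-e^{-\#(B+Y)/V}\big].
\]
By \eqref{eq:typical}, the left-hand side is at least $2\eta2^{-\delta m}$ for a constant $\eta>0$. As $1-e^{-t}\le t\wedge1$,
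\[
V^{-1}\EE\big[\#(B+\cR^m)\one_{F^c}\big]\ge2\eta2^{-\delta m}-\PP(F)\ge\eta2^{-\delta m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sausage}]
\emph{Lower bound.} If $\delta=0$, use Lemma \ref{lem:robust} with $m=n$ and $F=\emptyset$. Let $\delta>0$. By \eqref{eq:shell}, $\PP(\cR^j\ne\emptyset)\lesssim2^{-\delta j}$. So there is an integer constant $L$ such that the events $F_m:=\{\cR\not\subset\Delta_{m+L}\}$ satisfy $\PP(F_m)\le\eta2^{-\delta m}$ for all $m$. In any realization, at most $L+1$ values of $m$ satisfy both $\cR^m\ne\emptyset$ and $\cR\subset\Delta_{m+L}$. Therefore
\[
(L+1)\,\#(B+\cR^{\le n})\ge\sum_{m=1}^n\#(B+\cR^m)\one_{F_m^c}.
\]
Take expectations and apply Lemma \ref{lem:robust}. The term $m=0$ may be added because $V_0(B)=\#B\le p^{-1}V_1(B)$.

\emph{Upper bound.} For $v\in\cD_m$, translate $Q(p;m)$ so that $\Delta_m$ is moved onto $v$, and let $\chi(v)$ be the probability that the translate hits $B$. By \eqref{eq:onehit}, \eqref{eq:onevol} and \eqref{eq:local},
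\begin{equation}\label{eq:chi}
\chi(v)\asymp2^{-\alpha m}\cp_\alpha(B\cap v),\qquad V_m(B)\asymp\sum_{v\in\cD_m}\chi(v)\,\#v .
\end{equation}
Applying \eqref{eq:shell} to the sets $\Psi_m\cap(z-(B\cap v))$, we obtain
\begin{equation}\label{eq:pointshell}
\PP(z\in B+\cR^m)\lesssim2^{-\delta m}\sum_{v\in\cD_m:\,z\in v^*}\chi(v).
\end{equation}
Summing over $z$ and over $m\le n$ settles the case $\delta>0$.

Let $\delta=0$. Fix $\varepsilon\in(0,1)$ with $\rho:=2^{-a}/(1-\varepsilon)<1$. Let $v\in\cD_m$ with $m\ge1$, and let $u$ run over its $2^d$ children in $\cD_{m-1}$. The branching property gives $1-\chi(v)=\prod_u(1-p\chi(u))$. If $\chi(v)\le\varepsilon$, it follows that $p\sum_u\chi(u)\le-\log(1-\chi(v))\le\chi(v)/(1-\varepsilon)$, that is,
\begin{equation}\label{eq:contract}
\sum_u\chi(u)\,\#u\le\rho\,\chi(v)\,\#v .
\end{equation}
Let $\cG_n:=\cD_n$. For $m=n,\dots,1$, let $\cG_{m-1}$ consist of the children of those $v\in\cG_m$ with $\chi(v)\le\varepsilon$. Put $\cG:=\bigcup_{m=0}^n\cG_m$. By \eqref{eq:contract} and \eqref{eq:chi},
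\begin{equation}\label{eq:Gsum}
\sum_{v\in\cG}\chi(v)\,\#v\le\frac1{1-\rho}\sum_{v\in\cD_n}\chi(v)\,\#v\lesssim V_n(B).
\end{equation}
We claim that for every $z$,
\[
\PP(z\in B+\cR^{\le n})\lesssim\sum_{v\in\cG:\,z\in v^*}\chi(v).
\]
If $z\in v^*$ for some $v\in\cG$ with $\chi(v)>\varepsilon$, the right-hand side exceeds $\varepsilon$ and the claim holds. Suppose there is no such $v$. Any cube of $\bigcup_{m\le n}\cD_m$ outside $\cG$ is contained in some $v\in\cG$ with $\chi(v)>\varepsilon$. Hence every $u\in\bigcup_{m\le n}\cD_m$ with $z\in u^*$ belongs to $\cG$, and the claim follows by summing \eqref{eq:pointshell} over $m\le n$. Finally, sum the claim over $z$ and use \eqref{eq:Gsum}.
\end{proof}

\subsection{Sums of general random sets, proof of Theorem \ref{thm:general}}\label{sec:general}
For $j\ge1$ and $1\le i\le k$, let $W_{i,j}:=\sum_{l\ne i}\cR_l^{\le j}$. When $k=1$ this is $\{0\}$.

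\begin{lemma}\label{lem:onescale}
If $j\ge1$ and $\diam(A)\le\lambda2^j$, then
\[
\sum_{i=1}^k2^{-\beta_ij}\,\EE[\cp_{\alpha_i}(A-W_{i,j})]\asymp\Phi_j(A).
\]
\end{lemma}
\begin{proof}
Take fractal percolations independent of the sets $\cR_l$, and fix $i$. Then
\begin{align*}
2^{a_ij}\,\EE[\cp_{\alpha_i}(A-W_{i,j})]
&\asymp\EE\big[\#(-A+W_{i,j}+Q_i(p_i;j))\big]\\
&\asymp\sum_{\bn\in\cN_j:\,n_i=j}2^{-\sum_{l\ne i}\delta_ln_l}\,\EE\Big[\#\Big(-A+\sum_lQ_l(p_l;n_l)\Big)\Big]\\
&\asymp2^{(d+\delta_i)j}\sum_{\bn\in\cN_j:\,n_i=j}2^{-\delta\cdot\bn}\,\cp_\bn(A).
\end{align*}
The first line is \eqref{eq:onevol}, conditionally on $W_{i,j}$. In the second line we apply Proposition \ref{prop:sausage} to each $\cR_l$ with $l\ne i$ in turn, conditionally on all other summands. The third line is Lemma \ref{lem:volume}. Since $a_i+\beta_i=d+\delta_i$, the lemma follows by summing over $i$.
\end{proof}

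\begin{lemma}\label{lem:Phi}
For all $j\ge0$ and all finite $A$, we have $\Phi_{j+1}(A)\asymp\Phi_j(A)$. If $\sigma<d$, there is a constant $\varepsilon>0$ such that, whenever $j\ge n$ and $\diam(A)<2^n$,
\[
\Phi_j(A)\lesssim(j-n+1)^k\,2^{-\varepsilon(j-n)}\,\Phi_n(A).
\]
\end{lemma}
\begin{proof}
For $j\ge n$, the truncation $\bfm\mapsto\bn:=(m_i\wedge n)_i$ maps $\cN_j$ onto $\cN_n$, and each $\bn$ has at most $(j-n+1)^k$ preimages. Together with Lemma \ref{lem:basic}(ii), this proves the first assertion.

For the second, let $\varepsilon$ be the minimum of $d-\sigma$ and the positive $\delta_i$. Fix $\bfm\in\cN_j$ with truncation $\bn$. Let $t$ be the maximum of $n$ and of those $m_i$ with $\delta_i>0$. Then $n\le t\le j$, and
\begin{equation}\label{eq:t}
w_\bfm(t)=2^{(d-\sigma)(j-t)}\ge2^{\varepsilon(j-t)},\qquad \delta\cdot\bfm\ge\delta\cdot\bn+\varepsilon(t-n).
\end{equation}
We claim that $K_\bfm(z)\gtrsim w_\bfm(t)K_\bn(z)$ for $|z|<2^n$. Since $w_\bfm(h)=w_\bfm(n)w_\bn(h)$ for $h\le n$, every such $z$ satisfies
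\[
K_\bfm(z)\ge w_\bfm(n)K_\bn(z)\qquad\text{and}\qquad K_\bfm(z)\ge w_\bfm(t).
\]
Let $\tau:=\sum_{i:\,m_i\ge n}a_i$, which takes finitely many values. If $\tau\le d$, then $w_\bfm$ is nonincreasing on $[n,j]$, and the first inequality proves the claim. If $\tau>d$, then $w_\bn(h)\le2^{-(\tau-d)(n-h)}$. So $K_\bn\lesssim1$, and the second inequality proves the claim.

The claim and \eqref{eq:t} give
\[
2^{-\delta\cdot\bfm}\cp_\bfm(A)\lesssim2^{-\varepsilon(j-n)}\,2^{-\delta\cdot\bn}\cp_\bn(A).
\]
It remains to sum over $\bfm$.
\end{proof}

For any $x\in\Z^d$, let $E_j(x,A)$ be the event that there are $r_l\in\cR_l^{\le j}$, at least one of them in $\Psi_j$, with $r_1+\dots+r_k\in x+A$. On this event, some $\cR_i$ hits $\Psi_j\cap(x+A-W_{i,j})$. By \eqref{eq:shell} and Lemma \ref{lem:onescale}, for any value of $\sigma$,
\begin{equation}\label{eq:Ej}
\PP(E_j(x,A))\lesssim\Phi_j(A)\qquad\text{if }j\ge1\text{ and }\diam(A)\le\lambda2^j.
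\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have $2^{n-1}<|x|\le2^n$ and $\diam(A)<2^n$. All points of $x+A$ have norm between $|x|/2$ and $3|x|/2$. Fix an integer $s$ with $2^s\ge4k\sqrt d$. For $j\le n-s$, a sum of at most $k$ points of $\Delta_j$ has norm less than $|x|/4$.

\emph{Lower bound.} Suppose $n>s$, and put $j:=n-s$. The set $x+A-W_{i,j}$ is independent of $\cR_i$ and lies in $\{|x|/4\le|z|\le2|x|\}$. By \eqref{eq:shell}, for each $i$,
\[
H(x,A)\ge\PP\big(\cR_i\cap(x+A-W_{i,j})\ne\emptyset\big)\gtrsim2^{-\beta_ij}\,\EE[\cp_{\alpha_i}(A-W_{i,j})].
\]
Lemmas \ref{lem:onescale} and \ref{lem:Phi} give $H(x,A)\gtrsim\Phi_j(A)\asymp\Phi_n(A)$. If $n\le s$, then $\Phi_n(A)\lesssim1$, while \eqref{eq:type} gives $H(x,A)\ge\PP(kx\in\cR_1)\prod_{i\ge2}\PP(-x\in\cR_i)\gtrsim1$.

\emph{Upper bound.} Suppose $\sigma>d$. Take $n_i=n$ if $\delta_i=0$, and $n_i=0$ otherwise. By Lemma \ref{lem:basic}(iii), this term alone gives $\Phi_n(A)\gtrsim1\ge H(x,A)$.

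Suppose $\sigma<d$. The event $E_j(x,A)$ is empty for $j=0$ and for $j\le n-s$. By \eqref{eq:Ej} and Lemma \ref{lem:Phi},
\[
H(x,A)\le\sum_{j>(n-s)_+}\PP(E_j(x,A))\lesssim\sum_{j>(n-s)_+}\Phi_j(A)\lesssim\Phi_n(A).\qedhere
\]
\end{proof}

\subsection{Explicit estimates, proofs of Corollaries \ref{cor:range} and \ref{cor:brw}}\label{sec:explicit}
\begin{proof}[Proof of Corollary \ref{cor:range}]
Since $\gamma>0$, we have $\sigma<d$, and so $H(x,A)\asymp\Phi_n(A)$. Let $J$ be a nonempty set of indices containing every $l$ with $\delta_l=0$. Put $\gamma_J:=\gamma+\sum_{l\notin J}a_l\in(0,d)$. Keeping only the vector equal to $n$ on $J$ and to $0$ elsewhere, Lemma \ref{lem:basic}(iii) gives
\begin{equation}\label{eq:J}
H(x,A)\gtrsim|x|^{\sum_{l\in J}b_l-d}\,\cp_{\gamma_J}(A).
\end{equation}
The choice $J=\{1,\dots,k\}$ proves the lower bound.

For the upper bound, let $\ell\ge0$ be the least integer with $\diam(A)<2^\ell$. Then $\ell\le n$ and $2^\ell\asymp D$. For $z\in A-A$, let $h\ge0$ be the least integer with $|z|<2^h$. Since $h\le\ell$, we have $(n_l-h)_+\le(n_l\vee\ell)-h$. So every $\bn\in\cN_n$ satisfies
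\[
K_\bn(z)\ge w_\bn(h)\gtrsim2^{dn-\sum_la_l(n_l\vee\ell)}\jb z^{-\gamma}.
\]
Consequently
\[
\Phi_n(A)\lesssim2^{-dn}\cp_\gamma(A)\sum_{\bn\in\cN_n}\prod_l2^{a_l(n_l\vee\ell)-\delta_ln_l}.
\]
Split the sum according to an index $i$ with $n_i=n$. The coordinate $l=i$, and each coordinate $l$ with $\delta_l=0$, contributes $2^{b_ln}$. Any other coordinate contributes
\[
\sum_{m=0}^n2^{a_l(m\vee\ell)-\delta_lm}\lesssim2^{a_l\ell}+2^{b_ln},
\]
because $\delta_l>0$ and $b_l>0$. This proves the upper bound.

Finally let $A$ be a cube $\Delta_m$, so that $\cp_g(A)\asymp D^g$ for each $g\in(0,d)$. Let $i$ attain the maximum in the statement, and take $J:=\{i\}\cup\{l:D^{a_l}\le|x|^{b_l}\}$. As $D\le|x|$, this set contains every $l$ with $\delta_l=0$. By \eqref{eq:J}, the ratio is $\gtrsim\prod_{l\notin J}D^{a_l}|x|^{-b_l}$, which is that maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brw}]
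Here $a_i=4$, $\delta_i=2$ and $\sigma=0$. Also $\cp_\bn(\{0\})^{-1}=\sum_{h=0}^nw_\bn(h)$. By symmetry, we may restrict $\Phi_n(\{0\})$ to vectors with $n=n_1\ge\dots\ge n_k$. Set $n_i:=0$ for $i>k$. Write $d=4r+e$ with $e\in\{0,1,2,3\}$, and note that
\[
\frac{w_\bn(h)}{w_\bn(h+1)}=2^{d-4\#\{i:\,n_i>h\}}.
\]
Define
\[
T(\bn):=\frac{2^{-\delta\cdot\bn}}{w_\bn(n_{r+1})}=2^{-dn+2\sum_{i\le r}n_i+(e-2)n_{r+1}-2\sum_{i>r+1}n_i}.
\]

If $e\ge1$, then $k\ge r+1$, and $w_\bn$ decays geometrically on both sides of $n_{r+1}$. Hence
\[
\Phi_n(\{0\})\asymp\sum_\bn T(\bn)\asymp2^{(2r-d)n}\sum_{m=0}^n2^{(e-2)m}.
\]
In the last step, the upper bound follows by dropping the ordering of the coordinates. The lower bound follows by taking $n_i=n$ for $i\le r$ and $n_i=0$ for $i>r+1$. The result has order $2^{-(d+1)n/2}$ for $e=1,3$, and $n2^{-(d+2)n/2}$ for $e=2$.

If $e=0$, then $w_\bn$ is constant on $[n_{r+1},n_r]$ and decays geometrically outside this interval. Hence
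\[
\Phi_n(\{0\})\asymp\sum_\bn\frac{T(\bn)}{1+n_r-n_{r+1}}\asymp\frac{2^{-dn/2}}{n}.
\]
Here the lower bound comes from $n_r=n$, $n_{r+1}=0$. The upper bound follows from $(1+n_r-n_{r+1})^{-1}\le(1+n-n_r+n_{r+1})/(1+n)$.
\end{proof}

\subsection{The case \texorpdfstring{$\sigma=d$}{sigma=d}, proof of Theorem \ref{thm:border}}\label{sec:border}
\begin{proof}[Proof of Theorem \ref{thm:border}]
Make the following construction independently for each $i$. Let $L_i\in\{0,1,\dots,\infty\}$ satisfy $\PP(L_i\ge m)=2^{-\delta_im}$. Let $(Q_{i,m})_{m\ge3}$ be independent of $L_i$, with $Q_{i,m}$ distributed as $Q(p_i;m)$. Set
\[
\cR_i:=\Delta_2\cup\bigcup_{3\le m\le L_i}(Q_{i,m}\setminus\Delta_{m-2}).
\]
For $m\ge3$, only the layers $m$ and $m+1$ can meet $\Psi_m$. So \eqref{eq:onehit} gives \eqref{eq:shell} on every shell, and $\cR_i$ has type $(\alpha_i,\beta_i)$. This holds for any joint law of $(Q_{i,m})_m$, and we consider two choices.

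\emph{Independent layers.} Let the $Q_{i,m}$ be independent. Since $0\in\cR_i$, we may discard the summands with $\delta_i>0$. Then all $L_i$ are infinite and $\sum_ia_i=d$, which forces $k\ge2$. Choose $y_1,\dots,y_k\in\mathbb R^d$ with sum zero and $\frac18<|y_i|_\infty<\frac12$. For instance, use pairs $(y,-y)$ and at most one triple $(y,y,-2y)$, where $|y|_\infty=\frac15$.

Fix $x$. Letting $x_2,\dots,x_k$ vary near $2^my_2,\dots,2^my_k$, we see that for large $m$ the point $x$ has $\gtrsim2^{dm(k-1)}$ representations as a sum of $k$ points of $\Delta_m\setminus\Delta_{m-2}$. Since $K_{(m,\dots,m)}(0)=m+1$, Lemma \ref{lem:lower} shows that the sum of the $m$-th layers contains $x$ with probability $\gtrsim1/m$. These events are independent, so $H(x,\{0\})=1$ by Borel--Cantelli.

\emph{Nested layers.} Now let $Q_{i,m}=Q_i(p_i;m)$ be the successive stages of one fractal percolation. Let $\psi(r):=\lfloor r/2\rfloor$, taken coordinatewise. For $m\ge2$ we have $\psi^{-1}(\Delta_{m-1})=\Delta_m$ and $\psi(Q_i(p_i;m))\subset Q_i(p_i;m-1)$. It follows that $\psi(\cR_i)\subset\cR_i$, and that $\psi(\Psi_m)\subset\Psi_{m-1}$ for $m\ge3$.

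For $\bfm\in\cN_j$, let $t$ be the maximum of $0$ and of those $m_i$ with $\delta_i>0$. As $\sigma=d$, we have $w_\bfm(h)=1$ for $t\le h\le j$. Thus
\[
\cp_\bfm(\{0\})\le\frac1{1+j-t}\le\frac{1+t}{1+j}.
\]
The sum of $(1+t)2^{-\delta\cdot\bfm}$ over $\cN_j$ is bounded in $j$. So \eqref{eq:Ej} gives
\[
\PP(E_j(y,\{0\}))\lesssim1/j\qquad\text{for all }y\in\Z^d,\ j\ge1.
\]
We may assume that $n=\lceil\log_2|x|\rceil$ is large. Let $M:=\lceil\sqrt n\,\rceil$. Suppose that $E_j(x,\{0\})$ occurs for some $j\ge n+M$, and apply $\psi^{j-M}$ to each summand. This shows that $E_M(y,\{0\})$ occurs for some $y$ with $|y|_\infty\le2^{M-j}|x|+k\le k+1$. With $s$ as in the proof of Theorem \ref{thm:general}, we conclude that
\begin{align*}
H(x,\{0\})&\le\sum_{n-s<j<n+M}\PP(E_j(x,\{0\}))+\sum_{|y|_\infty\le k+1}\PP(E_M(y,\{0\}))\\
&\lesssim\frac Mn+\frac1M\lesssim n^{-1/2}.\qedhere
\end{align*}
\end{proof}

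\end{document}
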